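\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[english]{babel}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Autc}{\mathrm{Aut}_{\mathrm{c}}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\hp}[1]{^{(#1)}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
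\newcommand{\pb}{\mathbf{p}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Xb}{\mathbf{X}}

\title[Schwinger-Dyson equations by deletion of a vertex]{The Schwinger-Dyson equations of $\mathrm{U}(N)$-tensor models\\ by deletion of a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the tower of exact Schwinger-Dyson equations found by Pascalie, P\'erez-S\'anchez and Wulkenhaar for the quartic melonic tensor model, in arbitrary rank and for every connected boundary graph. In each Feynman graph we delete the interaction vertex next to a chosen leg. Three configurations of strands are possible, and they produce all the interaction terms of the equation. A telescoping sum takes the place of the full Ward-Takahashi identity. The equations are proven to all orders in the coupling, at any finite cutoff, and are then transferred to the convergent integral at every positive coupling.
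\end{abstract}

\maketitle

\section{Introduction}

The Feynman graphs of \textit{tensor models} encode triangulations, as those of matrix models do in two dimensions \cite{GurauRyan}. In a tensor field theory the interaction is invariant under one unitary group for each tensor index, while the kinetic term breaks this invariance. The connected $2k$-point function then splits into functions $G\hp{2k}_\B$, indexed by the \textit{boundary graph} $\B$ that records how the momenta travel between the external legs.

Pascalie, P\'erez-S\'anchez and Wulkenhaar \cite[Thm.~3.1]{PSW} found an exact Schwinger-Dyson equation (SDE) for each $G\hp{2k}_\B$ of the quartic melonic model with $\B$ connected. Their method comes from the matrix model of Grosse and Wulkenhaar \cite{GW12}. Its main input is the full Ward-Takahashi identity (WTI) of \cite{fullward}, which completes the identity of \cite{DineWard} by a diagonal term, computed with a calculus of graph derivatives. Inserting the WTI into the equation of motion gives five functionals. Each is differentiated $2k-1$ times, and the extra contributions at repeated momenta have to be collected. The account \cite{PPTW} and the extension to disconnected boundaries \cite{disconnected} also rest on the full WTI.

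In this article we read the equation directly from the Feynman graphs. Delete the vertex next to a chosen leg, and let $a$ be its colour. Two strands of colour $a$ passed through that vertex, and one of them came from the leg. The other is a closed strand, or another open strand, or the first strand again. In the first two cases a sum along a strand telescopes, and this gives the two difference quotients of the SDE. The third case gives the remaining interaction terms. We use only Wick's theorem and the exponential formula. The two-point function and the repeated momenta need no separate treatment.

The ingredients have a history. Deletion at a root is Tutte's method for counting maps \cite{Tutte}. It was applied in \cite{BCEG} to graphs of Kontsevich type, whose faces carry parameters. P\'erez-S\'anchez \cite{disconnected} compared the tensor SDEs with Tutte's equations term by term, and a graphical interpretation was announced as future work already in \cite{PSW}. Here that analogy becomes the proof. We draw the vertices as in the intermediate field representation (see e.g.\ \cite{DG}). The telescoping sum is the one in the diagrammatic proof of the Ward identity of electrodynamics \cite[Sec.~7.4]{PS}. For matrix models, the Ward identity was interpreted as an insertion into an external face in \cite{DGMR}, and was used in that form in the planar sector in \cite{GW09}.

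Section \ref{sec:expansion} sets up the objects that enter the equation, and Section \ref{sec:SDE} contains the proof. Both work with power series in the coupling, which is how we read the formally integrated partition function of \cite[Sec.~3]{PSW}. Section \ref{sec:finite} shows that the result also holds non-perturbatively, by an elementary lemma proven in Appendix \ref{sec:prooflemma}.

\section{Feynman graphs and boundary graph expansions}\label{sec:expansion}

\subsection{The model and its Feynman graphs}
Let $D\geq 2$ and $I=I_1\times\dots\times I_D$, where the sets $I_a\subset\mathbb Z$ are finite; this is the cutoff, implicit in \cite{PSW}. The integers $a=1,\dots,D$ are the \textit{colours}. We write $\pb_{\hat a}t$ for the momentum $\pb\in I$ with its $a$-th entry replaced by $t$. The kinetic term is a function $E:I\to\mathbb R_{>0}$. The hypothesis of \cite{PSW} is that
\[
E(t_a,s_a):=E_{\pb_{\hat a}t_a}-E_{\pb_{\hat a}s_a}
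\]
is independent of $\pb$ for each colour $a$. Equivalently, $E_\pb=\sum_a\epsilon_a(p_a)$ for some functions $\epsilon_a:I_a\to\mathbb R$. Let $\mu$ be the probability measure on $\mathbb C^I$ with density proportional to $\exp(-\sum_\pb E_\pb|\phi_\pb|^2)$. The quartic melonic model is given by
\begin{gather}
v=\sum_{a=1}^D\sum_{\pb,\qb\in I}\big(\bar\phi_\pb\,\phi_{\pb_{\hat a}q_a}\big)\big(\bar\phi_\qb\,\phi_{\qb_{\hat a}p_a}\big)\,,\label{eq:vertex}\\
Z[J,\bar J]=\int\exp\Big(-\lambda v+\sum_{\pb}(\bar J_\pb\phi_\pb+\bar\phi_\pb J_\pb)\Big)\dif\mu\,,\qquad Z_0=Z[0,0]\,,\qquad W=\log (Z/Z_0)\,.\nonumber
\end{gather}
By Wick's theorem, the $\mu$-integral of a monomial is a sum over the bijections from its factors $\phi$ to its factors $\bar\phi$, in which a pair $(\phi_\pb,\bar\phi_\qb)$ contributes $\delta_{\pb\qb}/E_\pb$. We draw each bracket in \eqref{eq:vertex} as a \textit{node}, and the interaction vertex as a \textit{chord} of colour $a$ between its two nodes.

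\begin{defn}
A \textit{Feynman graph} $\G$ consists of $k$ black legs (the sources $\bar J$) and $k$ white legs (the sources $J$), both labelled $1,\dots,k$; of $n$ numbered chords, each with a colour and an ordered pair of nodes; and of a bijection
\[
\{\text{black legs}\}\cup\{\text{nodes}\}\longrightarrow\{\text{white legs}\}\cup\{\text{nodes}\}\,,
\]
whose arrows are the \textit{propagators}. An \textit{$a$-strand} is a maximal sequence of propagators that obeys the following rule. After arriving at a node it leaves from that node, unless the node lies on a chord of colour $a$; then it leaves from the other node of the chord.
\end{defn}

For each colour $a$, the propagators are partitioned into closed $a$-strands and $k$ open $a$-strands, each of which runs from a black leg to a white leg. The index pattern in \eqref{eq:vertex} says exactly that the $a$-th entry of the momentum is constant along each $a$-strand.

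\subsection{Boundary graphs}
A (labelled) \textit{$D$-coloured graph} $\B$ has $k$ black and $k$ white vertices, both labelled $1,\dots,k$, and one perfect matching between them for each colour. The group $\Sym_k\times\Sym_k$ acts by relabelling. The orbit of $\B$ is its isomorphism class $[\B]$, and the stabiliser is its group $\Autc(\B)$ of coloured automorphisms. Hence, if $T(\B)$ does not depend on the labels,
\begin{equation}\label{eq:orbit}
\frac1{k!^2}\sum_{\B}T(\B)=\sum_{[\B]}\frac{T(\B)}{|\Autc(\B)|}\,.
\end{equation}
Given $\Xb=(\xb^1,\dots,\xb^k)\in I^k$, let the $a$-coloured edge at the white vertex $\nu$ carry $x^\nu_a$. The momenta read at the black vertices are denoted by $\B_*(\Xb)=(\yb^1,\dots,\yb^k)$, and one sets
\[
\J(\B)(\Xb)=\prod_{\nu=1}^kJ_{\xb^\nu}\bar J_{\yb^\nu}\,,\qquad f\star\J(\B)=\sum_{\Xb\in I^k}f(\Xb)\,\J(\B)(\Xb)\,.
\]
The set $\F_{D,k}$ consists of those $\Xb$ for which $x^1_a,\dots,x^k_a$ are distinct for every $a$. For such $\Xb$ the edges of $\B$ can be recovered from $\Xb$ and $\B_*(\Xb)$.

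The \textit{boundary} $\partial\G$ of a Feynman graph has the legs as vertices and the open strands as edges. Let the open $a$-strand that ends at $\nu$ carry $x_a^\nu$, and let each closed $a$-strand carry a summation index in $I_a$. Every propagator $\ell$ then has a momentum $\pb(\ell)\in I$, and we define
\begin{equation}\label{eq:amplitude}
A_\G(\Xb)=\frac{(-\lambda)^n}{n!}\sum_{\text{indices}}\ \prod_\ell\frac1{E_{\pb(\ell)}}\,,\qquad
Z_\B=\sum_{\partial\G=\B}A_\G\,,\qquad
G_\B=G\hp{2k}_\B=\sum_{\substack{\partial\G=\B\\ \G\text{ connected}}}A_\G\,.
\end{equation}
For the unique graph with two vertices we write $G\hp2$. Wick's theorem now reads
\begin{equation}\label{eq:Wick}
\int\prod_{\nu=1}^k\bar\phi_{\xb^\nu}\phi_{\yb^\nu}\;\ee^{-\lambda v}\,\dif\mu=\sum_{\B\,:\;\B_*(\Xb)=(\yb^1,\dots,\yb^k)}Z_\B(\Xb)\,.
\end{equation}
The quantity $n!A_\G$ is multiplicative over connected components, and $1/n!$ compensates for the ways of distributing the chord numbers among them. So, for connected $\B$ and $\B'$,
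\begin{equation}\label{eq:factor}
Z_\B=Z_0\,G_\B\,,\qquad Z_{\B\sqcup\B'}=Z_0\,(G_{\B\sqcup\B'}+G_\B\, G_{\B'})\,.
\end{equation}
For the same reason the logarithm of $Z$ generates the connected graphs (the exponential formula \cite[Sec.~5.1]{Stanley}). With \eqref{eq:orbit} this gives $W=\sum_{[\B]}G_\B\star\J(\B)/|\Autc(\B)|$.

Thus the $G_\B$ are the correlation functions of \cite{PSW}, and $Z_\B$ is the function written there as $\partial Z/\partial\B$. On $\F_{D,k}$ the sum \eqref{eq:Wick} has a single term, so $Z_\B$ and $G_\B$ are derivatives of $Z$ and $W$ with respect to the sources. At repeated momenta, \cite{PSW} uses $\partial Z/\partial\B$ to mean the right-hand sides of \eqref{eq:factor}; see Section~4.1 there.

\subsection{Operations on boundary graphs}
Two operations from \cite{fullward,PSW} enter the statement of the SDE. The \textit{swap} $\varsigma_a(\B;\alpha,\rho)$ is obtained from $\B$ by exchanging the white ends of the $a$-coloured edges at the black vertices $\alpha$ and $\rho$.

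Next, let $e$ be an $a$-coloured edge of a graph $\Cc$ with $2k+2$ vertices. To form $\Cc\ominus e$, erase the two ends of $e$ and all edges between them, and join the loose edges of equal colour. For $s_a\in I_a$ and momenta $\Xb\in I^k$ at the remaining white vertices, set
\[
\Delta_{s_a,e}G_\Cc(\Xb)=\sum_{\zb}G_\Cc(\zb,\Xb)\,.
\]
Here $\zb$ is the momentum at the white end of $e$, and $z_a=s_a$. For $c\neq a$, the entry $z_c$ runs over $I_c$ if a $c$-coloured edge is parallel to $e$. Otherwise $z_c=x^\nu_c$, where $\nu$ is the $c$-neighbour of the black end of $e$, so that the two edges being joined carry the same value. The functions $\mathfrak f\hp a_{\B,s_a}$ are defined by collecting isomorphic graphs in\footnote{The symmetry factor is inherited from $W$. It is not printed in the general formula in \cite[Thm.~2.5]{PSW}, but it is used when the functions $\mathfrak f$ are computed in \cite[Lem.~4.1 and App.~A]{PSW}.}
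\begin{equation}\label{eq:Y}
Y\hp a_{s_a}:=\sum_{[\Cc]}\frac1{|\Autc(\Cc)|}\sum_{e\text{ of colour }a}\Delta_{s_a,e}G_\Cc\star\J(\Cc\ominus e)=\sum_{[\B]}\mathfrak f\hp a_{\B,s_a}\star\J(\B)\,.
\end{equation}
We use \eqref{eq:Y} only as a definition. In terms of labelled graphs it takes the following form, where $\sigma^*$ permutes the arguments as $\hat\sigma$ permutes the white vertices.

\begin{lem}\label{thm:labelled}
Let $\B^{+a}$ be the set of graphs $\Cc$ with labels $0,1,\dots,k$ in which the two vertices $0$ are joined by an $a$-coloured edge $e$, and $\Cc\ominus e=\B$. For $\Xb\in\F_{D,k}$,
\[
\sum_{\hat\sigma\in\Autc(\B)}\sigma^*\mathfrak f\hp a_{\B,s_a}(\Xb)=\sum_{\Cc\in\B^{+a}}\Delta_{s_a,e}G_\Cc(\Xb)\,.
\]
\end{lem}

\begin{proof}
The right-hand side defines an $\Autc(\B)$-invariant function $F_\B$ on $I^k$. By \eqref{eq:orbit}, $Y\hp a_{s_a}$ is a sum over labelled pairs $(\Cc,e)$ with weight $1/(k+1)!^2$. The $(k+1)^2$ choices of labels for the ends of $e$ contribute equally, so we may fix both labels to be $0$ and use the weight $1/k!^2$. By \eqref{eq:orbit} again, $Y\hp a_{s_a}=\sum_{[\B]}F_\B\star\J(\B)/|\Autc(\B)|$. Now compare the coefficients of $\J(\B)(\Xb)$ here and in \eqref{eq:Y}. This gives the claim, since that monomial determines $[\B]$, and determines $\Xb$ up to $\Autc(\B)$.
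\end{proof}

\section{The Schwinger-Dyson equations in arbitrary rank}\label{sec:SDE}

Fix a connected graph $\B$, momenta $\Xb\in I^k$ and a black vertex $\alpha$, and put $\bs=\yb^\alpha$. For a given colour $a$, let $\gamma$ be the $a$-neighbour of $\alpha$ in $\B$, so that $x^\gamma_a=s_a$. We write $\Xb|_{s_a\to b}$ for $\Xb$ with this one entry replaced by $b\in I_a$, and
\begin{equation}\label{eq:nabla}
\nabla^a_b f(\Xb)=\frac{f(\Xb)-f(\Xb|_{s_a\to b})}{E(b,s_a)}\,.
\end{equation}
With all other strands kept fixed, an amplitude is a rational function of the number $\epsilon_a(x_a^\gamma)$. If $E(b,s_a)=0$, in particular if $b=s_a$, then \eqref{eq:nabla} means the limit, which is minus the derivative of this rational function. This is the derivative term of \cite{PSW}.

A \textit{marked graph} is a Feynman graph with one extra node $*$ that lies on no chord. All strands pass straight through $*$. The boundary and the amplitude are defined as before.

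\begin{lem}\label{thm:telescope}
Let $\B'$ be any $D$-coloured graph with $2k$ vertices. Consider the marked graphs with boundary $\B'$ in which $*$ lies on the $a$-strand ending at $\gamma$. Let this strand carry $b$ before $*$ and $s_a$ after $*$. Then the amplitudes add up to $\nabla^a_bZ_{\B'}(\Xb)$.
\end{lem}

\begin{proof}
Such a marked graph is a Feynman graph with boundary $\B'$ in which one of the successive propagators $\ell_1,\dots,\ell_m$ of that strand has been subdivided. Fix the Feynman graph and its summation indices, and let $g_j(t)$ be the factor $1/E_{\pb(\ell_j)}$ when the strand carries $t$. The hypothesis on $E$ gives $g_j(s_a)-g_j(b)=E(b,s_a)\,g_j(b)\,g_j(s_a)$. So the sum over the position of $*$ telescopes:
\[
\sum_{j=1}^m g_1(b)\cdots g_j(b)\;g_j(s_a)\cdots g_m(s_a)=\frac{g_1(s_a)\cdots g_m(s_a)-g_1(b)\cdots g_m(b)}{E(b,s_a)}\,.
\]
For $E(b,s_a)=0$ this is the Leibniz rule.
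\end{proof}

Now let $\partial\G=\B$. The propagator that leaves the leg $\alpha$ has momentum $\bs$, so $E_\bs Z_\B(\Xb)$ is the sum of the amplitudes with this propagator omitted. If it ends at a white leg, then $k=1$ because $\B$ is connected, and the rest of $\G$ is an arbitrary graph without legs. These graphs contribute $\delta_{1,k}Z_0$.

Otherwise it ends at a node $u$ of a chord of some colour $a$. Call the other node of this chord $*$. We \textit{delete the vertex}: erase the first propagator and the chord, and let the leg $\alpha$ take the place of $u$. The result is a marked graph $\G^*$, whose chords we renumber in order. For given $a$, every marked graph with $n-1$ chords arises from exactly $2n$ Feynman graphs, since only the number of the erased chord and the order of its nodes have been forgotten. As
\[
2n\cdot\frac{(-\lambda)^n}{n!}=-2\lambda\cdot\frac{(-\lambda)^{n-1}}{(n-1)!}\,,
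\]
the deletion produces a factor $-2\lambda$.

The strands of colours $c\ne a$ keep their ends and their momenta. The $a$-strands of $\G$ cross the chord twice, which we write as $u\Rightarrow*$ and $*\Rightarrow u$. The first crossing lies on the strand from $\alpha$ to $\gamma$. The second lies (i) on a closed strand, with index $b$; or (ii) on the open strand from a black leg $\rho\neq\alpha$ to a white leg $\kappa$; or (iii) again on the strand from $\alpha$ to $\gamma$. In the following table, a labelled arrow is a sequence of propagators together with the value it carries.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c@{\qquad}l@{\qquad}l@{\qquad}c}
\toprule
 & a\text{-strands of }\G & a\text{-strands of }\G^* & \partial\G^*\\
\midrule
\text{(i)} & \alpha\to u\Rightarrow *\xrightarrow{s_a}\gamma\,,\quad u\xrightarrow{b}*\Rightarrow u
 & \alpha\xrightarrow{b}*\xrightarrow{s_a}\gamma & \B\\
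\text{(ii)} & \alpha\to u\Rightarrow *\xrightarrow{s_a}\gamma\,,\quad \rho\xrightarrow{y^\rho_a}*\Rightarrow u\xrightarrow{y^\rho_a}\kappa
 & \rho\xrightarrow{y^\rho_a}*\xrightarrow{s_a}\gamma\,,\quad\alpha\xrightarrow{y^\rho_a}\kappa & \varsigma_a(\B;\alpha,\rho)\\
\text{(iii)} & \alpha\to u\Rightarrow *\xrightarrow{s_a}*\Rightarrow u\xrightarrow{s_a}\gamma
 & \alpha\xrightarrow{s_a}\gamma\,,\quad *\xrightarrow{s_a}* & \B\\
\bottomrule
\end{array}
\]
Each row can also be read from right to left, so all the marked graphs it describes occur.

\begin{itemize}
\item By Lemma \ref{thm:telescope}, row (i) adds up to $\sum_{b\in I_a}\nabla^a_bZ_\B(\Xb)$.
\item By the same lemma, row (ii) adds up to $\sum_{\rho\neq\alpha}\nabla^a_{y^\rho_a}Z_{\varsigma_a(\B;\alpha,\rho)}(\Xb)$.
\item In row (iii) the mark lies on a closed $a$-strand whose index is fixed to $s_a$. Split $*$ into a white leg $0$, which receives the incoming propagator, and a black leg $0$, which emits the outgoing one. A closed strand through $*$ becomes a boundary edge between the two new legs. An open strand through $*$ becomes two edges that carry the same value. This is a bijection onto the Feynman graphs with boundary in $\B^{+a}$, and the momenta are those prescribed by $\Delta_{s_a,e}$. So row (iii) adds up to
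\[
C_a:=\sum_{\Cc\in\B^{+a}}\Delta_{s_a,e}Z_\Cc(\Xb)\,.
\]
\end{itemize}
Altogether,
\begin{equation}\label{eq:Tutte}
E_\bs Z_\B(\Xb)=\delta_{1,k}Z_0-2\lambda\sum_{a=1}^D\Big\{C_a+\sum_{\rho\neq\alpha}\nabla^a_{y_a^\rho}Z_{\varsigma_a(\B;\alpha,\rho)}(\Xb)+\sum_{b\in I_a}\nabla_b^aZ_\B(\Xb)\Big\}\,.
\end{equation}
After division by $E_\bs Z_0$, this is Theorem 3.1 of \cite{PSW}.

\begin{thm}[Schwinger-Dyson equations]\label{thm:SDEs}
Let $\B$ be a connected $D$-coloured graph with $2k$ vertices, let $\Xb\in\F_{D,k}$ and $\B_*(\Xb)=(\yb^1,\dots,\yb^k)$. For any $1\leq\alpha\leq k$ and $\bs=\yb^\alpha$,
\begin{align}
&\bigg(1+\frac{2\lambda}{E_\bs}\sum_{a=1}^D\sum_{\qb_{\hat a}}G\hp2(\qb_{\hat a}s_a)\bigg)G\hp{2k}_\B(\Xb)\label{eq:SDEs}\\
&\quad=\frac{\delta_{1,k}}{E_\bs}-\frac{2\lambda}{E_\bs}\sum_{a=1}^D\Bigg\{\sum_{\hat\sigma\in\Autc(\B)}\sigma^*\mathfrak f\hp a_{\B,s_a}(\Xb)\nonumber\\
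&\qquad\qquad+\sum_{\rho\neq\alpha}\frac{Z_0^{-1}}{E(y^\rho_a,s_a)}\Big[Z_{\varsigma_a(\B;\alpha,\rho)}(\Xb)-Z_{\varsigma_a(\B;\alpha,\rho)}(\Xb|_{s_a\to y^\rho_a})\Big]\nonumber\\
&\qquad\qquad-\sum_{b\in I_a}\frac1{E(s_a,b)}\Big[G\hp{2k}_\B(\Xb)-G\hp{2k}_\B(\Xb|_{s_a\to b})\Big]\Bigg\}\,,\nonumber
\end{align}
where a quotient with vanishing denominator is read as a derivative, as in \eqref{eq:nabla}.
\end{thm}

\begin{proof}
By \eqref{eq:factor} one has $Z_\B=Z_0G_\B$, so only $C_a$ remains to be identified in \eqref{eq:Tutte}. Since $\B$ is connected, the legs of a marked graph in row (iii) lie in one component. Splitting $*$ disconnects nothing, because an $a$-strand still joins the two new legs. So these lie either in the component of the old legs or together in a component of their own. Therefore
\begin{equation}\label{eq:Ca}
Z_0^{-1}C_a=\sum_{\Cc\in\B^{+a}}\Delta_{s_a,e}G_\Cc(\Xb)+G_\B(\Xb)\sum_{\qb_{\hat a}}G\hp2(\qb_{\hat a}s_a)\,.
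\end{equation}
The first term is the $\mathfrak f$-term, by Lemma \ref{thm:labelled}. The second is moved to the left-hand side.
\end{proof}

\begin{example}
Let $D=3$, $k=2$, $\alpha=1$, and let $\B$ be the graph with $\yb^1=(x^1_1,x^2_2,x^2_3)$ and $\yb^2=(x^2_1,x^1_2,x^1_3)$. At $\lambda=0$ the only non-zero term in the braces is the swap of colour $1$, whose graph has two components. Hence
\[
G\hp4_\B(\Xb)=\frac{-2\lambda}{E_{\yb^1}}\cdot\frac{E_{\xb^1}^{-1}-E_{\yb^2}^{-1}}{E(x^2_1,x^1_1)}\cdot\frac1{E_{\xb^2}}+\mathcal O(\lambda^2)=\frac{-2\lambda}{E_{\xb^1}E_{\xb^2}E_{\yb^1}E_{\yb^2}}+\mathcal O(\lambda^2)\,,
\]
which is the bare vertex with its four legs.
\end{example}

\begin{rem}\label{rem:disconnected}
The derivation of \eqref{eq:Tutte} allows any $\Xb\in I^k$, and it uses the connectedness of $\B$ only in the term $\delta_{1,k}Z_0$. For arbitrary $\B$ this term becomes $Z_{\B\setminus\mathrm m}$ if $\alpha$ lies in a component $\mathrm m$ with two vertices, and zero otherwise. For disconnected $\B$, equations in terms of the connected functions $G_\B$ are given in \cite{disconnected}.
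\end{rem}

\section{Schwinger-Dyson equations at finite coupling}\label{sec:finite}

The $a$-th summand of \eqref{eq:vertex} is $\mathrm{Tr}\,H_a^2$, where the matrix $(H_a)_{mn}=\sum_{\qb_{\hat a}}\phi_{\qb_{\hat a}m}\bar\phi_{\qb_{\hat a}n}$ is positive semidefinite with trace $\|\phi\|^2$. Hence $0\leq v\leq D\|\phi\|^4$, and the moments $\langle P\rangle=Z_0^{-1}\int P\,\ee^{-\lambda v}\dif\mu$ exist for all polynomials $P$ in $\phi,\bar\phi$ and all $\lambda\geq0$. Write $\Phi_\B(\Xb)=\prod_\nu\bar\phi_{\xb^\nu}\phi_{\yb^\nu}$. On $\F_{D,k}$ one has $Z_0^{-1}Z_\B=\langle\Phi_\B\rangle$. At repeated momenta several graphs share one monomial, and the integral only fixes the sum \eqref{eq:Wick} of their contributions.

The terms of \eqref{eq:SDEs} that involve repeated momenta combine into moments as well. With the notation of the theorem and $\Xb'=\Xb|_{s_a\to y^\rho_a}$,
\begin{align}
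G_\B(\Xb')+Z_0^{-1}Z_{\varsigma_a(\B;\alpha,\rho)}(\Xb')&=\langle\Phi_\B(\Xb')\rangle\,,\label{eq:comb1}\\
Z_0^{-1}C_a+\nabla^a_{s_a}G_\B(\Xb)&=\langle (H_a)_{s_as_a}\Phi_\B(\Xb)\rangle\,.\label{eq:comb2}
\end{align}
The first line is \eqref{eq:Wick}, since the only repetition in $\Xb'$ is on the $a$-coloured edges at $\alpha$ and $\rho$. In the second line, $Z_0$ times the right-hand side expands into the marked graphs with boundary $\B$ whose $a$-strand through $*$ carries $s_a$. That strand is either closed, which gives $C_a$, or ends at $\gamma$, which gives $\nabla^a_{s_a}Z_\B(\Xb)$ by Lemma \ref{thm:telescope}. In view of \eqref{eq:Ca}, equation \eqref{eq:SDEs} is therefore a linear relation between moments. Such a relation is decided by its power series.

\begin{lem}\label{thm:transfer}
Let $P_0$ and $P_1$ be polynomials in $\phi,\bar\phi$. If $\int(P_0+\lambda P_1)\,\ee^{-\lambda v}\dif\mu$ vanishes as a power series in $\lambda$, then it vanishes for every $\lambda\geq0$.
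\end{lem}

\begin{proof}
See Appendix \ref{sec:prooflemma}.
\end{proof}

\begin{cor}
Equation \eqref{eq:SDEs}, with its terms combined as in \eqref{eq:Ca}, \eqref{eq:comb1} and \eqref{eq:comb2}, holds for the convergent integral at every $\lambda\geq0$. If $E(b,s_a)=0$ for some $b\neq s_a$, the terms with this denominator are collected and read as a limit in the values of $\epsilon_a$.
\end{cor}

\begin{proof}
If all $\epsilon_a$ are injective, multiply the equation by $Z_0$ and apply Lemma \ref{thm:transfer}. In general, the collected numerator of $E(b,s_a)$ is real-analytic in the numbers $\epsilon_c(p)$. It vanishes on the hyperplane $E(b,s_a)=0$: as a power series by \eqref{eq:amplitude}, and hence as a function by Lemma \ref{thm:transfer} with $P_1=0$. So the quotient extends continuously to this hyperplane, and the equation persists.
\end{proof}

\section{Conclusions}

The Schwinger-Dyson equations of \cite{PSW} are the Tutte equations of the Feynman graphs of the model. Deleting the vertex next to a leg merges a closed strand with an open one, or reconnects two open strands, or splits off a closed strand. These three events give the sum over $b$, the sum over swaps, and the two terms of \eqref{eq:Ca}, respectively. The last two terms are those that previously required the diagonal part of the WTI. In the derivation of \eqref{eq:Tutte}, the hypothesis on the kinetic term serves only to make the sum in Lemma \ref{thm:telescope} telescope. As in \cite{PSW}, the removal of the cutoff is not addressed.

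\appendix
\section{Proof of Lemma \ref{thm:transfer}}\label{sec:prooflemma}

\begin{proof}
We adapt the classical proof that a measure with an exponential moment is determined by its moments. For a function $h$ of one variable put
\[
L(h)=\int\big[P_0\,h(v)-P_1\,h'(v)\big]\dif\mu\,.
\]
The coefficient of $(-\lambda)^n/n!$ in the given series is $L(w\mapsto w^n)$, so $L$ vanishes on polynomials. Let $h_t(w)=\cos(t\sqrt w)$ for $w\geq0$ and $t\in\mathbb C$. Then
\[
|h_t(w)|\leq\ee^{|\mathrm{Im}\,t|\sqrt w}\,,\qquad|h_t'(w)|\leq\tfrac12|t|^2\,\ee^{|\mathrm{Im}\,t|\sqrt w}\,.
\]
Since $\sqrt v\leq\sqrt D\,\|\phi\|^2$, the function $t\mapsto L(h_t)$ is holomorphic in the strip $|\mathrm{Im}\,t|<D^{-1/2}\min E$, and it may be differentiated under the integral. Its Taylor coefficients at $t=0$ are values of $L$ on polynomials. Hence $L(h_t)=0$ for all real $t$. Now average over a centred Gaussian variable $t$ of variance $2\lambda$, as the same bounds permit. The averages of $h_t(w)$ and $h'_t(w)$ are $\ee^{-\lambda w}$ and $-\lambda\ee^{-\lambda w}$, so $\int(P_0+\lambda P_1)\,\ee^{-\lambda v}\dif\mu=0$.
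\end{proof}

\begin{thebibliography}{99}

\bibitem{BCEG}
R.~Belliard, S.~Charbonnier, B.~Eynard and E.~Garcia-Failde.
Topological recursion for generalised Kontsevich graphs and $r$-spin intersection numbers.
arXiv:2105.08035.

\bibitem{DG}
T.~Delepouve and R.~Gur\u au.
Phase transition in tensor models.
arXiv:1504.05745.

\bibitem{DGMR}
M.~Disertori, R.~Gur\u au, J.~Magnen and V.~Rivasseau.
Vanishing of beta function of non commutative $\Phi^4_4$ theory to all orders.
\textit{Phys. Lett. B} 649 (2007), 95--102. arXiv:hep-th/0612251.

\bibitem{GW09}
H.~Grosse and R.~Wulkenhaar.
Progress in solving a noncommutative quantum field theory in four dimensions.
arXiv:0909.1389.

\bibitem{GW12}
H.~Grosse and R.~Wulkenhaar.
Self-dual noncommutative $\phi^4$-theory in four dimensions is a non-perturbatively solvable and non-trivial quantum field theory.
\textit{Commun. Math. Phys.} 329 (2014), 1069--1130. arXiv:1205.0465.

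\bibitem{GurauRyan}
R.~Gur\u au and J.~P.~Ryan.
Colored tensor models -- a review.
\textit{SIGMA} 8 (2012), 020. arXiv:1109.4812.

\bibitem{DineWard}
D.~Ousmane Samary.
Closed equations of the two-point functions for tensorial group field theory.
\textit{Class. Quantum Grav.} 31 (2014), 185005.

\bibitem{PPTW}
R.~Pascalie, C.~I.~P\'erez-S\'anchez, A.~Tanasa and R.~Wulkenhaar.
On the large $N$ limit of Schwinger-Dyson equations of a rank-$3$ tensor field theory.
arXiv:1810.09867.

\bibitem{PSW}
R.~Pascalie, C.~I.~P\'erez-S\'anchez and R.~Wulkenhaar.
Correlation functions of $\mathrm U(N)$-tensor models and their Schwinger-Dyson equations.
\textit{Ann. Inst. Henri Poincar\'e D} 8 (2021), 377--458. arXiv:1706.07358. Statements are numbered as in the arXiv version.

\bibitem{fullward}
C.~I.~P\'erez-S\'anchez.
The full Ward-Takahashi identity for colored tensor models.
\textit{Commun. Math. Phys.} 358 (2018), 589--632. arXiv:1608.08134.

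\bibitem{disconnected}
C.~I.~P\'erez-S\'anchez.
Graph calculus and the disconnected-boundary Schwinger-Dyson equations of quartic tensor field theories.
\textit{Math. Phys. Anal. Geom.} 23 (2020). arXiv:1812.00623.

\bibitem{PS}
M.~E.~Peskin and D.~V.~Schroeder.
\textit{An Introduction to Quantum Field Theory}. Addison-Wesley, 1995.

\bibitem{Stanley}
R.~P.~Stanley.
\textit{Enumerative Combinatorics}, Vol.~2. Cambridge University Press, 1999.

\bibitem{Tutte}
W.~T.~Tutte.
On the enumeration of planar maps.
\textit{Bull. Amer. Math. Soc.} 74 (1968), 64--74.

\end{thebibliography}

\end{document}
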